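\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\wt{\mathrm{wt}}
\def\en{\mathrm{end}}
\def\hgt{\mathrm{ht}}
\def\ct{\mathrm{ct}}
\def\one{\mathbf{1}_0}

\title{Alcove walks, Hall-Littlewood polynomials\\ and restriction to spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Sections 2--4 of this paper extend the alcove walk calculus of Ram [Ra] so that it computes the restriction of Hall-Littlewood polynomials to subgroups which are not Levi subgroups. Section 5 shows that, among spherical subgroups, the resulting rules cover every case in which a positive rule can exist. The only background needed for Sections 2--4 is root systems and the basic identities in the affine Hecke algebra, which are recalled where they are used.

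The problem is as follows. Let $K\subseteq G$ be connected complex reductive groups. The Hall-Littlewood polynomial $P_\lambda$ of $G$ is a virtual character with coefficients in $\ZZ[t]$. It can be restricted to $K$ and expanded in the Hall-Littlewood polynomials of $K$,
\begin{equation}\label{problem}
P_\lambda\big|_K=\sum_\nu a_\lambda^\nu(t)\,P^K_\nu ,\qquad a_\lambda^\nu(t)\in\ZZ[t].
\end{equation}
At $t=0$ these coefficients are the branching multiplicities. Call $K$ \emph{positive} in $G$ if every $a_\lambda^\nu(t)$ is a sum of terms $t^a(1-t)^b$ with $a,b\in\ZZ_{\ge0}$. The straightening formula [Ra, Theorem 3.3] solves \eqref{problem} in three cases: the maximal torus (the monomial expansion), the diagonal in $G\times G$ (the product rule), and Levi subgroups (the restriction rule). In each case the answer is a sum over positively folded alcove walks.

Here the walls of the alcoves are given an orientation which depends on $K$. This produces
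\begin{enumerate}
\item[(a)] a straightening formula for each \emph{standard} subgroup $K$ (Theorem \ref{straight}), which is [Ra, Theorem 3.3] when $K$ is the maximal torus;
\item[(b)] a positive rule for $P^K_\mu\cdot P_\lambda|_K$ (Theorem \ref{rule}), which covers the three cases above and also
$$Sp_{2n}\subset SL_{2n},\qquad Spin_{2n+1}\subset Spin_{2n+2},\qquad F_4\subset E_6,\qquad G_2\subset Spin_7;$$
\item[(c)] a positive rule (Theorem \ref{long}), using the alcoves of a larger group, for
$$Sp_{2a}\times Sp_{2b}\subset Sp_{2a+2b},\qquad Spin_{2n}\subset Spin_{2n+1},\qquad Spin_9\subset F_4,\qquad SL_3\subset G_2;$$
\item[(d)] an exact criterion (Theorem \ref{class}): \emph{a connected reductive spherical subgroup of a simply connected semisimple group is positive if and only if its derived group is simply connected.}
\end{enumerate}
When the condition in (d) holds, the coefficients are computed by composing the rules (b) and (c). When it fails, some coefficient is negative for small $t>0$.

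The monomial and product rules are due to Gaussent--Littelmann [GL], Kapovich--Millson [KM] and Schwer [Sc]; see also Parkinson [Pa]. Other orientations were studied by G\"ortz [Go], and the two rules were extended to Macdonald polynomials in [RY] and [Yi]. The later work on the restriction rule in [HKM], [Ha] and [Wa] concerns Levi subgroups. Beyond Levi subgroups, Schumann and Torres [ST] gave a path rule for $Sp_{2n}\subset SL_{2n}$ at $t=0$. For classical groups Rains [Rai] has branching and connection formulas for Koornwinder polynomials, and Rains--Vazirani [RV1] and Venkateswaran [Ve] evaluate the constant term in several expansions of a similar kind. We know of no earlier positive rule for the exceptional pairs in (b) and (c), and of no earlier form of (d).

Three ideas are borrowed. The use of a functional which is killed by differences $T_i-T_j$ of Hecke generators comes from [RV1], and the module in Proposition \ref{cross} has the shape of those attached to quasiparabolic sets in [RV2]. The four pairs in (b) are those in Ressayre's classification of spherical pairs of minimal rank [Re]. The stable multiplicities used in Section 5.1 are classical; see [Ko].

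We do not classify the positive subgroups which are not spherical. Remark \ref{limits} shows that the criterion in (d) does not extend to them as it stands.

\section{The affine Weyl group}

This section fixes notation and defines the orientation attached to a subgroup.

\subsection{Alcoves}

Let $G$ have maximal torus $T$, character lattice $P$, Weyl group $W$, roots $R\supseteq R^+$ and simple roots $\alpha_1,\ldots,\alpha_n$. Let $P^+$ be the set of dominant weights and put $\fh^*_\RR=\RR\otimes P$. The \emph{alcoves} are the components of the complement of the hyperplanes
$$H_{\alpha,j}=\{v\in\fh^*_\RR\mid\langle v,\alpha^\vee\rangle=j\},\qquad\alpha\in R^+,\ j\in\ZZ,$$
and a \emph{facet} is a relatively open face of an alcove of codimension one. In the \emph{periodic orientation} the positive side of $H_{\alpha,j}$ is the side where $\langle v,\alpha^\vee\rangle>j$.

Let $A$ be the alcove on which $0<\langle v,\alpha^\vee\rangle<1$ for all $\alpha\in R^+$. Write $s_i$ for the reflections in the walls of $A$, with $s_i=s_{\alpha_i}$ for $1\le i\le n$. Let $\tau_\mu$ be the translation by $\mu$. The group $\widetilde W=P\rtimes W$ is generated by the $s_i$ and the stabilizer $\Omega$ of $A$. For $x=\tau_\mu w$ we have $xA=\mu+wA$, and we put $\wt(x)=\mu$ and $\varphi(x)=w$.

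\subsection{Standard subgroups}

Let $K\subseteq G$ be a connected reductive subgroup with a maximal torus contained in $T$. Objects belonging to $K$ carry the index $K$. Let $\pi\colon P\to P_K$ be restriction; it is surjective. Say that $K$ is \emph{standard} if for each simple root $\beta$ of $K$ there is a set $I(\beta)$, consisting of one simple root or of two orthogonal simple roots of $G$, such that
\begin{equation}\label{standard}
\pi(\alpha)=\beta\quad\hbox{for }\alpha\in I(\beta),\qquad\hbox{and}\qquad\beta^\vee=\sum_{\alpha\in I(\beta)}\alpha^\vee.
\end{equation}
Subtori, standard Levi subgroups, connected subgroups containing $[G,G]$, and the diagonal in $G\times G$ are standard. So are the four \emph{foldings}. In Bourbaki numbering their two element sets $I(\beta)$ are
\begin{equation}\label{foldings}
\begin{array}{ll}
Sp_{2n}\subset SL_{2n}: &\{\alpha_i,\alpha_{2n-i}\}\ \hbox{for }i<n,\\
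Spin_{2n+1}\subset Spin_{2n+2}:\quad &\{\alpha_n,\alpha_{n+1}\},\\
F_4\subset E_6: &\{\alpha_1,\alpha_6\},\ \{\alpha_3,\alpha_5\},\\
G_2\subset Spin_7: &\{\alpha_1,\alpha_3\}.
\end{array}
\end{equation}
\emph{Until the end of Section 4 the subgroup $K$ is standard.}

Let $J$ be the union of the sets $I(\beta)$ and let $W_J$ be the corresponding parabolic subgroup of $W$. By \eqref{standard}, the element $\prod_{\alpha\in I(\beta)}s_\alpha$ induces $s_\beta$ on $P_K$. These elements generate a subgroup of $W_J$ which maps onto $W_K$. An element of the kernel fixes the half sum $\rho_K^\vee$ of the positive coroots of $K$. It is therefore trivial, because $\langle\alpha,\rho^\vee_K\rangle=1$ for all $\alpha\in J$. Thus we may regard
$$W_K\subseteq W,\qquad s_\beta=\prod_{\alpha\in I(\beta)}s_\alpha ,$$
and $\pi$ is $W_K$-equivariant.

The hyperplanes $Z_\beta=\{v\in\fh_\RR^*\mid\langle v,\beta^\vee\rangle=0\}$, $\beta\in R_K$, cut $\fh^*_\RR$ into the regions $wC_K$, $w\in W_K$, where
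$$C_K=\{v\in\fh^*_\RR\mid\langle v,\beta^\vee\rangle>0\ \hbox{for all }\beta\in R_K^+\}.$$
Note that $A\subseteq C_K$. Call $Z_\beta$ a \emph{mirror} if it is one of the hyperplanes $H_{\alpha,0}$. For simple $\beta$ this happens exactly when $|I(\beta)|=1$, since the support of a coroot is connected. The other $Z_\beta$ cut through the interiors of alcoves.

\subsection{The orientation and the walks}

Let $D\subseteq\fh^*_\RR$, and let $w=s_{\beta_r}\cdots s_{\beta_1}$ be a reduced word in $W_K$. Then
\begin{equation}\label{signs}
\hbox{if $D$ and $wD$ meet $C_K$, then $\beta_k^\vee$ takes both signs on $s_{\beta_{k-1}}\cdots s_{\beta_1}D$, for each $k$.}
\end{equation}
Indeed, the root $s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k$ is positive and its image under $w$ is negative.

Let $F$ be a facet which is not contained in a mirror. It is contained in no $Z_\beta$, so some $w\in W_K$ is such that $wF$ meets $C_K$. In the \emph{$K$-orientation}, the positive side of $F$ is the side which $w$ sends to the periodic positive side of $wF$.

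\begin{lemma}
The $K$-orientation of $F$ does not depend on the choice of $w$.
\end{lemma}
\begin{proof}
By \eqref{signs} it suffices to show that, if $\beta$ is simple and $\beta^\vee$ takes both signs on a facet $F\subseteq H_{\gamma,j}$, then $s_\beta$ respects the periodic orientation of $F$. No function $\alpha^\vee+m$, with $\alpha\in R$ and $m\in\ZZ$, takes both signs on a facet. So $I(\beta)=\{\alpha,\alpha'\}$ has two elements. If $\gamma=\alpha$ then $\beta^\vee=\alpha'^\vee+j$ on $F$, which is impossible for the same reason. Thus $\gamma\notin I(\beta)$, and $s_\beta\gamma$ is a positive root.
\end{proof}

A \emph{$K$-walk} of \emph{type} $(i_1,\ldots,i_r;g)$, where $g\in\Omega$, is a sequence $p=(x_0,\ldots,x_r)$ in $\widetilde W$ whose steps are of the following kinds. Let $F_k$ be the facet between $x_{k-1}A$ and $x_{k-1}s_{i_k}A$.
\begin{enumerate}
\item[(a)] If $F_k$ lies in a mirror, then $x_k=x_{k-1}$, and the step is a \emph{bounce}.
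\item[(b)] Otherwise the step is a \emph{crossing}, $x_k=x_{k-1}s_{i_k}$, or a \emph{fold}, $x_k=x_{k-1}$. It is \emph{positive} or \emph{negative} according to the side of $F_k$, in the $K$-orientation, on which $x_kA$ lies.
\end{enumerate}
The walk \emph{begins} at $x_0$, and $\en(p)=x_rg$. Let $f(p)$ be the number of folds of $p$ and let $f^-(p)$ be the number of negative folds. Bounces are not counted as folds.

\section{The affine Hecke algebra}

\subsection{The polynomial representation}

Let $\FF=\QQ(q)$ and $t=q^{-2}$. We use the conventions of [Ra, Sections 3 and 4]; see also [Go] and [NR]. The affine Hecke algebra $\tilde H$ has generators $T_i$ and $g\in\Omega$, with $T_i-T_i^{-1}=q-q^{-1}$. For a reduced word $y=s_{i_1}\cdots s_{i_r}g$ put $T_y=T_{i_1}\cdots T_{i_r}g$. The elements $X^\mu$, $\mu\in P$, satisfy $X^\mu X^\nu=X^{\mu+\nu}$, and $X^\lambda=T_{\tau_\lambda}$ for $\lambda\in P^+$. For $x=\tau_\mu w$ put $N_x=X^\mu T_{w^{-1}}^{-1}$. Then
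\begin{equation}\label{periodic}
N_xg=N_{xg}\qquad\hbox{and}\qquad N_xT_i^{\epsilon}=N_{xs_i},
\end{equation}
where $\epsilon=\pm1$ is the sign of the crossing from $xA$ to $xs_iA$ in the periodic orientation.

For $1\le j\le n$, the element $T_j$ commutes with $X^\mu$ if $\langle\mu,\alpha_j^\vee\rangle=0$, and $T_j^{-1}X^\mu T_j^{-1}=X^{s_j\mu}$ if $\langle\mu,\alpha_j^\vee\rangle=1$. It follows that
\begin{equation}\label{strip}
N_{s_jy}=T_j^{-1}N_y\qquad\hbox{if $0<\langle v,\alpha_j^\vee\rangle<1$ for $v\in yA$.}
\end{equation}
Indeed, let $y=\tau_\mu w$. Either $\langle\mu,\alpha_j^\vee\rangle=0$ and $N_{s_jw}=T_j^{-1}N_w$, or $\langle\mu,\alpha_j^\vee\rangle=1$ and $N_w=T_j^{-1}N_{s_jw}$.

The algebra $\tilde H$ acts faithfully on $\FF[P]$. The $X^\mu$ act by multiplication and, for $1\le j\le n$,
\begin{equation}\label{poly}
q^{-1}T_j^{-1}=t+c(\alpha_j)(s_j-1),\qquad\hbox{where}\quad c(\alpha)=\frac{1-tX^\alpha}{1-X^\alpha}.
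\end{equation}
This action commutes with multiplication by $\FF[P]^W$. Let $W(t)=\sum_wt^{\ell(w)}$, and use the same notation for the stabilizer $W_\lambda$ of $\lambda\in P^+$. As operators,
\begin{equation}\label{sym}
\one=\frac1{W(t^{-1})}\sum_{w\in W}q^{\ell(w)}T_w=\frac1{W(t)}\sum_{w\in W}w\circ\prod_{\alpha\in R^+}c(-\alpha).
\end{equation}
The \emph{Hall-Littlewood polynomials} are
\begin{equation}\label{HL}
P_\lambda=\frac{W(t)}{W_\lambda(t)}\,\one(X^\lambda)=\sum_{w\in W/W_\lambda}w\Big(X^\lambda\prod_{\langle\lambda,\alpha^\vee\rangle>0}c(-\alpha)\Big),\qquad\lambda\in P^+.
\end{equation}
They form a basis of $\ZZ[t][P]^W$. It is unitriangular with respect to the orbit sums, and specializes to them at $t=1$.

\subsection{The operators attached to a subgroup}

Define $\Phi\colon\FF[P]\to\FF[P_K]^{W_K}$ by restricting and then symmetrizing,
$$\Phi(f)=\sum_{w\in W_K}w\Big(\pi(f)\prod_{\beta\in R_K^+}c(-\beta)\Big).$$
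Then $\Phi X^\kappa=\Phi$ for $\kappa\in\ker\pi$. Also $\Phi(X^\mu)=W_{K,\nu}(t)P^K_\nu$ if $\nu=\pi(\mu)$ is dominant, where $W_{K,\nu}$ is the stabilizer of $\nu$ in $W_K$.

\begin{lemma}\label{rankone}
Let $\beta$ be a simple root of $K$.
\begin{enumerate}
\item[(a)] If $I(\beta)=\{\alpha_j\}$ then $\Phi T_j^{-1}=q^{-1}\Phi$.
\item[(b)] If $I(\beta)=\{\alpha_j,\alpha_k\}$ then $\Phi T_j^{-1}=\Phi T_k^{-1}$.
\item[(c)] If $\beta^\vee$ takes both signs on $xA$ then $\Phi N_x=\Phi N_{s_\beta x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $e=c(\beta)\prod_{\gamma\in R_K^+}c(-\gamma)$ is fixed by $s_\beta$. So $\sum_{w\in W_K}w(eh)=0$ whenever $s_\beta h=-h$. By \eqref{poly}, part (a) is the case $h=\pi((s_j-1)f)$. Part (b) is the case $h=\pi((s_j-s_k)f)$, which is negated by $s_\beta=s_js_k$.

(c) Necessarily $I(\beta)=\{\alpha_j,\alpha_k\}$ has two elements. For some integer $m$, the values of $\alpha_j^\vee$ on $xA$ lie in $(m,m+1)$ and those of $\alpha_k^\vee$ lie in $(-m-1,-m)$. Translating $x$ by $\alpha_j-\alpha_k\in\ker\pi$ changes $m$ by $2$ and changes neither side of the identity. So we may assume $m\in\{0,-1\}$ and, after exchanging $j$ and $k$ if necessary, that $m=0$. Put $y=s_kx$. Both $\alpha_j^\vee$ and $\alpha_k^\vee$ take values in $(0,1)$ on $yA$, and $s_\beta x=s_jy$. By \eqref{strip} and (b),
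\[\Phi N_x=\Phi T_k^{-1}N_y=\Phi T_j^{-1}N_y=\Phi N_{s_\beta x}.\qedhere\]
\end{proof}

For $x\in\widetilde W$ define $\Theta_x\colon\FF[P]\to\FF[P_K]^{W_K}$ by
\begin{equation}\label{theta}
\Theta_x=\Phi N_{wx},\qquad\hbox{where $w\in W_K$ is such that $wxA$ meets $C_K$.}
\end{equation}
By \eqref{signs} and Lemma \ref{rankone}(c), this does not depend on $w$. It is unchanged when $x$ is multiplied on the left by an element of $(\ker\pi)\rtimes W_K$.

Using points of $xA$ close to $\wt(x)$, we can choose $w$ in \eqref{theta} so that $\pi(\wt(wx))$ is dominant. For such a $w$ put $\wt_K(x)=\pi(\wt(wx))$ and $\ell_K(x)=\ell(\varphi(wx))$. Then
\begin{equation}\label{value}
\Theta_x(1)=q^{-\ell_K(x)}\,W_{K,\nu}(t)\,P^K_\nu,\qquad\hbox{where }\nu=\wt_K(x).
\end{equation}
In particular $\wt_K(x)$ and $\ell_K(x)$ are well defined.

\begin{prop}\label{cross}
Let $x\in\widetilde W$ and let $F$ be the facet between $xA$ and $xs_iA$.
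\begin{enumerate}
\item[(a)] If $F$ lies in a mirror then $\Theta_xT_i=q\Theta_x$.
\item[(b)] Otherwise $\Theta_xT_i^\epsilon=\Theta_{xs_i}$, where $\epsilon$ is the sign of the crossing in the $K$-orientation.
\item[(c)] $\Theta_xg=\Theta_{xg}$ for $g\in\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
All three statements are invariant under replacing $x$ by $wx$ with $w\in W_K$.

(a) Choose a point of $F$ which lies on only one of the hyperplanes $Z_\gamma$. We may assume that the points of $xA$ near it lie in $C_K$. Then the mirror is a wall of $C_K$, so it is $H_{\alpha_j,0}$ with $I(\beta)=\{\alpha_j\}$ for a simple root $\beta$. Thus $xs_i=s_jx$, and the crossing is negative in the periodic orientation. By \eqref{periodic}, \eqref{strip} and Lemma \ref{rankone}(a),
$$\Theta_xT_i^{-1}=\Phi N_{s_jx}=\Phi T_j^{-1}N_x=q^{-1}\Theta_x.$$

(b) We may assume that $F$ meets $C_K$. Then both alcoves meet $C_K$, the two orientations agree on $F$, and \eqref{periodic} applies.

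(c) This follows from \eqref{periodic}, since $xgA=xA$.
\end{proof}

\subsection{Straightening}

\begin{thm}\label{straight}
Let $K$ be a standard subgroup of $G$. Let $x\in\widetilde W$, $g\in\Omega$ and $\epsilon_1,\ldots,\epsilon_r\in\{\pm1\}$. Then
$$\Theta_x\,T_{i_1}^{\epsilon_1}\cdots T_{i_r}^{\epsilon_r}g=\sum_p(-1)^{f^-(p)}(q-q^{-1})^{f(p)}q^{b(p)}\,\Theta_{\en(p)}.$$
The sum is over the $K$-walks $p$ of type $(i_1,\ldots,i_r;g)$ which begin at $x$ and whose $k$th step, if it is a fold, has sign $\epsilon_k$. The exponent $b(p)$ is the sum of the $\epsilon_k$ over the bounces of $p$.
\end{thm}
\begin{proof}
Multiply by one factor $T_i^\epsilon$ at a time and use Proposition \ref{cross}. At a mirror, $\Theta_yT_i^\epsilon=q^\epsilon\Theta_y$. If the crossing from $y$ to $ys_i$ has sign $\epsilon$, then $\Theta_yT_i^\epsilon=\Theta_{ys_i}$. If it has sign $-\epsilon$, then $yA$ lies on the side $\epsilon$ of the facet, and $T_i^\epsilon=T_i^{-\epsilon}+\epsilon(q-q^{-1})$ gives $\Theta_yT_i^\epsilon=\Theta_{ys_i}+\epsilon(q-q^{-1})\Theta_y$.
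\end{proof}

\begin{remark}
If $K=T$ then there are no mirrors, the $K$-orientation is the periodic one, and $\Theta_x=N_x$. Taking $x\in W$ and a word for $X^\lambda$ gives [Ra, Theorem 3.3].
\end{remark}

\section{Products and restrictions}

\subsection{Positively folded walks}

Fix a reduced word for each $y\in\widetilde W$. Let $B(x,y)$ be the set of $K$-walks which begin at $x$, have this word as their type, and have no negative folds. For $p\in B(x,y)$ let $b(p)$ be the number of bounces, and put
$$\wt_K(p)=\wt_K(\en(p))\qquad\hbox{and}\qquad m(p)=q^{f(p)+b(p)-\ell_K(\en(p))}(1-t)^{f(p)}.$$
Theorem \ref{straight} and \eqref{value} give
\begin{equation}\label{expand}
\Theta_xT_y(1)=\sum_{p\in B(x,y)}m(p)\,W_{K,\wt_K(p)}(t)\,P^K_{\wt_K(p)}.
\end{equation}

Coefficients can be extracted by constant terms. Let $\overline{X^\mu}=X^{-\mu}$, and let $\ct$ denote the coefficient of $X^0$. For $f\in\FF[P_K]^{W_K}$ and $h\in\FF[P_K]$ put
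$$(f,h)_K=\ct(\bar f\,h\,\Delta_K),\qquad\hbox{where}\quad\Delta_K=\prod_{\beta\in R_K^+}c(\beta)^{-1}$$
is expanded in nonnegative powers of the $X^\beta$. Averaging over $W_K$ gives, as series in $t$,
\begin{equation}\label{average}
(f,h)_K=\frac1{|W_K|}\,\ct\Big(\bar f\,\Delta_K\overline{\Delta_K}\sum_{w\in W_K}w\big(h\prod_{\beta\in R_K^+}c(-\beta)\big)\Big).
\end{equation}
For dominant $\mu$ and $\nu$, the value $(P^K_\nu,X^\mu)_K$ is $1$ if $\mu=\nu$, and is $0$ unless $\mu\le\nu$ in the dominance order. By \eqref{average} its vanishing is symmetric in $\mu$ and $\nu$. This gives the usual orthogonality relation $(P^K_\nu,X^\mu)_K=\delta_{\mu\nu}$. Hence
\begin{equation}\label{coeff}
(f,X^\nu)_K\ \hbox{ is the coefficient of $P^K_\nu$ in $f$.}
\end{equation}
Formulas \eqref{average} and \eqref{coeff} hold for any connected reductive group $K$.

By \eqref{average}, $(f,\pi(h))_K$ depends on $h\in\FF[P]$ only through $\Phi(h)$. So \eqref{expand} implies that, for $\mu\in P_K^+$,
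\begin{equation}\label{count}
\big(P^K_\mu,\ \pi(N_xT_y(1))\big)_K=\sum_{\substack{p\in B(x,y)\\ \wt_K(p)=\mu}}m(p)\qquad\hbox{if $xA$ meets $C_K$.}
\end{equation}

\subsection{The rule for standard subgroups}

For $\mu\in P_K^+$ fix $\tilde\mu\in P$ with $\pi(\tilde\mu)=\mu$, taking $\tilde 0=0$. The Levi subgroup $K_\mu$ of $K$ with Weyl group $W_{K,\mu}$ is standard in $G$. Let $D_\mu$ be a set of representatives $w$ of the cosets $W_{K,\mu}\backslash W$, chosen so that $wA$ meets $C_{K_\mu}$. For $\lambda\in P^+$ let $W^\lambda$ be the set of shortest representatives of $W/W_\lambda$. Put $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of $W$, and let $d_\lambda$ be the number of roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle>0$.

\begin{thm}\label{rule}
Let $K$ be a standard subgroup of $G$, and let $\lambda\in P^+$ and $\mu,\nu\in P_K^+$.
\begin{enumerate}
\item[(a)] $\displaystyle P^K_\mu\cdot P_\lambda\big|_K=\frac1{W_\lambda(t)}\sum_{w\in D_\mu}\ \sum_{p\in B(\tau_{\tilde\mu}w,\,\tau_\lambda)}q^{-\ell(w)}m(p)\,W_{K,\wt_K(p)}(t)\,P^K_{\wt_K(p)}.$
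\item[(b)] The coefficient of $P^K_\nu$ in $P^K_\mu\cdot P_\lambda|_K$ is
$$\sum_{w\in W^{\lambda^*}}\ \sum_{\substack{p\in B(\tau_{\tilde\nu},\,w\tau_{\lambda^*})\\ \wt_K(p)=\mu}}q^{\ell(w)-2d_\lambda}\,m(p).$$
Each summand has the form $t^a(1-t)^b$ with $a,b\in\ZZ_{\ge0}$. In particular $K$ is positive in $G$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) For $w\in D_\mu$ the alcove $\tilde\mu+wA$ meets $C_K$, so $\ell_K(\tau_{\tilde\mu}w)=\ell(w)$. The operator $\Theta_{\tau_{\tilde\mu}w}$ depends only on the coset $W_{K,\mu}w$. Hence
$$E:=\sum_{w\in D_\mu}q^{-\ell(w)}\Theta_{\tau_{\tilde\mu}w}=\frac1{|W_{K,\mu}|}\sum_{x\in\tau_{\tilde\mu}W}q^{-\ell_K(x)}\Theta_x.$$
Let $1\le i\le n$ and pair $x$ with $xs_i$ in the last sum. If their common facet lies in a mirror, then $T_i$ multiplies both terms by $q$. Otherwise name them so that $\Theta_{xs_i}=\Theta_xT_i^{-1}$. Evaluating at $1$ gives $\ell_K(xs_i)=\ell_K(x)+1$. So the pair contributes $q^{-\ell_K(x)}\Theta_x(1+q^{-1}T_i^{-1})$, which $T_i$ also multiplies by $q$. Thus $ET_i=qE$, and $E=E\one$. By \eqref{HL} and \eqref{value},
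\begin{equation}\label{E}
E(X^\lambda)=\frac{W_\lambda(t)}{W(t)}\,\pi(P_\lambda)\,E(1)=z\,W_\lambda(t)\,P^K_\mu\,\pi(P_\lambda),\qquad z=\frac{W_{K,\mu}(t)}{W(t)}\sum_{w\in D_\mu}t^{\ell(w)}.
\end{equation}
Since $X^\lambda=T_{\tau_\lambda}(1)$, part (a) follows from \eqref{expand} once we show that $z=1$.

The constant $z$ is the same for $(K,\mu)$ and $(K_\mu,0)$, so take $\mu=0$. Let $\xi$ be a cocharacter which vanishes on $J$ and is positive on the other simple roots. Replace the root datum of $K$ by that of $K\times\CC^\times$, and $\pi$ by $\gamma\mapsto(\pi(\gamma),\langle\gamma,\xi\rangle)$. This changes neither $z$ nor the conditions \eqref{standard}, which are all that \eqref{E} requires when $\mu=0$. Now, for large $k$, the linear form $\rho_K^\vee+k\xi$ factors through $\pi$ and is positive on every simple root.

Take $\lambda$ regular. Then $\lambda$ is the only point of the polytope $\mathrm{conv}(W\lambda)$ lying over $\pi(\lambda)$. So $X^{\pi(\lambda)}$ has coefficient $z$ on the right of \eqref{E}. By \eqref{poly} and induction on $\ell(w)$,
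$$q^{-\ell(w)}N_w(X^\lambda)=X^{w\lambda}+\big(\hbox{terms $X^\gamma$ with $\gamma\in\mathrm{conv}(W\lambda)\setminus W\lambda$}\big).$$
The exponents in $\Phi(X^\gamma)$ lie in $\pi(\mathrm{conv}(W_K\gamma))$. So, for $\gamma\in\mathrm{conv}(W\lambda)$, they can include $\pi(\lambda)$ only if $\gamma\in W_K\lambda$. The only contribution on the left of \eqref{E} therefore comes from $w=1$, and it is $1$. Hence $z=1$.

(b) Since $\overline{P_\lambda}=P_{\lambda^*}$, formula \eqref{coeff} shows that the coefficient is
$$\big(P_\mu^K\pi(P_\lambda),X^\nu\big)_K=\big(P^K_\mu,\pi(X^{\tilde\nu}P_{\lambda^*})\big)_K .$$
For $v\in W_{\lambda^*}$ we have $T_v(X^{\lambda^*})=q^{\ell(v)}X^{\lambda^*}$, and for $w\in W$ we have $T_wT_{\tau_{\lambda^*}}=T_{w\tau_{\lambda^*}}$. So \eqref{sym} and \eqref{HL} give
$$P_{\lambda^*}=\sum_{w\in W^{\lambda^*}}q^{\ell(w)-2d_\lambda}\,T_{w\tau_{\lambda^*}}(1).$$
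Now apply \eqref{count} with $x=\tau_{\tilde\nu}$.

Each summand has the form $q^k(1-t)^b$, and the total lies in $\ZZ[t]$. The summands with the largest $k$ cannot cancel, so every $k\le0$. The summands with odd $k$ add up to zero and are positive at $q=2$, so there are none.
\end{proof}

\begin{remark}
Let $K=T$ and $\mu=0$. Then $N_{wv}(X^\lambda)=q^{-\ell(v)}N_w(X^\lambda)$ for $w\in W^\lambda$ and $v\in W_\lambda$. So in (a) one may drop the factor $1/W_\lambda(t)$ and sum over $w\in W^\lambda$, which gives Schwer's formula [Ra, Theorem 4.2(a)]. For $K=G$, and for $K$ a Levi subgroup, one obtains forms of the product and restriction rules [Ra, Theorems 4.9 and 4.10] in which the walks stay inside $C_K$ and the stabilizers enter as explicit factors.
\end{remark}

For example, let $K=Sp_4\subset SL_4$, so that $\pi(a,b,c,d)=(a-d,b-c)$. Take $\mu=0$, $D_0=\{1,s_1,s_1s_2\}$ and $\lambda=(2,2,0,0)$. The three initial alcoves contribute
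$$(1+t)P^K_{(2,2)},\qquad t(1+t)P^K_{(2,2)},\qquad(1+t)^2\big((1-t)P^K_{(1,1)}+1+t^2\big).$$
Dividing by $W_\lambda(t)=(1+t)^2$ gives $P_\lambda|_K=P^K_{(2,2)}+(1-t)P^K_{(1,1)}+1+t^2$.

\subsection{Subgroups containing the long roots}

Let $K\subset G$ be one of the foldings \eqref{foldings}. The walks of this pair also describe restriction from $K$ to a smaller group.

Conjugating \eqref{standard} by $W_K$ and counting roots shows that $\pi$ maps $R^+$ onto $R_K^+$, that a long root has one preimage and a short root has two, and that
\begin{equation}\label{fibres}
\beta^\vee=\sum_{\pi(\alpha)=\beta}\alpha^\vee\qquad\hbox{for all }\beta\in R_K.
\end{equation}
Let $\zeta\in\ker\pi$ be as in the following table, where the $\omega_i$ are the fundamental weights. Put $R_\zeta=\{\alpha\in R\mid\langle\zeta,\alpha^\vee\rangle=0\}$. Then $R_L=\pi(R_\zeta)$ is the root system of a semisimple subgroup $L$ of maximal rank in $K$.
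\begin{equation}\label{table}
\begin{array}{l|l|l|l|l}
G&K&\zeta&R_\zeta&L\\ \hline
SL_{2n}&Sp_{2n}&\sum_{i\le a}(\varepsilon_i+\varepsilon_{2n+1-i})&A_{2a-1}\times A_{2n-2a-1}&Sp_{2a}\times Sp_{2n-2a}\\
Spin_{2n+2}&Spin_{2n+1}&\varepsilon_{n+1}&D_n&Spin_{2n}\\
E_6&F_4&\omega_1-\omega_6&D_5&Spin_9\\
Spin_7&G_2&\omega_1-\omega_3&A_2&SL_3
\end{array}
\end{equation}
In each case $\zeta$ is $W$-conjugate to a minuscule weight, from which the type of $R_\zeta$ can be read off. Take $R_L^+=R_L\cap R_K^+$.

Let $u\in W$ be the shortest element such that $\omega=u^{-1}\zeta$ is dominant. Then $R^+\cap u(-R^+)$ consists of the positive roots with $\langle\zeta,\alpha^\vee\rangle<0$. By \eqref{fibres}, the numbers $\langle\zeta,\alpha^\vee\rangle$ add up to zero on each fibre of $\pi$. Hence $R_\zeta$ is a union of fibres, $R_L$ contains all long roots, and
\begin{equation}\label{bij}
\pi\colon R^+\cap u(-R^+)\longrightarrow R_K^+\setminus R_L^+\quad\hbox{is a bijection.}
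\end{equation}

\begin{lemma}\label{lift}
For each $L$-dominant $\mu\in P_K$ there is $\gamma\in P^+$ with $\pi(u\gamma)=\mu$. The alcove $uA$ meets $C_K$.
\end{lemma}
\begin{proof}
A preimage of a simple root $\beta$ of $L$ is indecomposable in $R_\zeta\cap R^+=R_\zeta\cap uR^+$, so it has the form $u\alpha_i$. Choose one such index $i(\beta)$ for each $\beta$, and put $\gamma=\sum_\beta\langle\mu,\beta^\vee\rangle\,\omega_{i(\beta)}$. By \eqref{fibres}, $\pi(u\gamma)$ and $\mu$ agree on the simple coroots of $L$. They are equal because $L$ is semisimple. If $\mu$ is strictly dominant for $K$, then small positive multiples of $u\gamma$ lie in the closure of $uA$ and in the open set $C_K$.
\end{proof}

Write $\hgt(\mu)=\langle\mu,\rho_K^\vee\rangle$.

\begin{thm}\label{long}
Let $L\subset K\subset G$ be as in \eqref{table}. Let $\lambda\in P_K^+$, let $\mu$ be $L$-dominant, and choose $\gamma$ as in Lemma \ref{lift}. For every integer $N>\max(0,\hgt(\lambda-\mu))$, the coefficient of $P^L_\mu$ in $P^K_\lambda|_L$ is
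$$\sum_{\substack{p\in B(u,\,\tau_{\gamma+N\omega})\\ \wt_K(p)=\lambda}}q^{-\ell(u)}\,m(p).$$
Each summand has the form $t^a(1-t)^b$ with $a,b\in\ZZ_{\ge0}$. In particular $L$ is positive in $K$.
\end{thm}
\begin{proof}
Put $\nu=\gamma+N\omega$, so that $\pi(u\nu)=\mu$. By Lemma \ref{lift} and \eqref{count}, the sum equals
$$\big(P_\lambda^K,\ \pi(q^{-\ell(u)}N_u(X^\nu))\big)_K .$$
Multiplying out \eqref{poly} along a reduced word for $u$ gives
$$q^{-\ell(u)}N_u=\sum_{v\le u}F_v\,v,\qquad\hbox{with}\quad F_u=\prod_{\alpha\in R^+\cap u(-R^+)}c(\alpha).$$
Here $\le$ is the Bruhat order, and each $F_v$ is a polynomial in $t$ and the $c(\alpha)$, $\alpha\in R$. For $\beta\in R_K^+$, both $c(\beta)$ and $c(-\beta)=1+t-c(\beta)$ expand in nonnegative powers of $X^\beta$. With these expansions the sum becomes
$$\sum_{v\le u}\ct\Big(\overline{P^K_\lambda}\ X^{\pi(v\nu)}\,\pi(F_v)\,\Delta_K\Big).$$

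Let $v<u$. Then $v\gamma-u\gamma$ and $v\omega-u\omega$ are sums of positive roots, and the second is nonzero by the minimality of $u$. Hence $\hgt(\pi(v\nu))\ge\hgt(\mu)+N>\hgt(\lambda)$. Every exponent in $\overline{P^K_\lambda}$ has height at least $-\hgt(\lambda)$, so this constant term is zero.

For $v=u$, the bijection \eqref{bij} gives $\pi(F_u)\Delta_K=\Delta_L$. So the remaining term is $(P^K_\lambda,X^\mu)_L$, which is the required coefficient by \eqref{coeff}. The form of the summands follows as in Theorem \ref{rule}(b).
\end{proof}

\section{Spherical subgroups}

From now on $K$ is any connected reductive subgroup of $G$. It is \emph{spherical} if it has an open orbit on the flag variety $G/B$. Say that the pair $K\subseteq G$ is \emph{negative} if, for some $\lambda$ and $\nu$, the lowest nonzero term of the polynomial $a_\lambda^\nu(t)$ in \eqref{problem} has a negative coefficient.

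\subsection{Negative coefficients}

\begin{prop}\label{split}
Let $G$ be simple, simply connected, and not of type $C_n$ for any $n\ge1$. Let $\theta$ be a Chevalley involution of $G$. Then $K=G^\theta\subset G$ is negative, and $\lambda$ may be taken in the root lattice.
\end{prop}
\begin{proof}
Let $\theta$ act by inversion on a maximal torus $T_1\subset B$. Then $M=K\cap B$ is the $2$-torsion subgroup of $T_1$. The Lie algebra $\fk$ has basis $e_\alpha+\theta e_\alpha$, $\alpha\in R^+$, and $M$ acts on this vector by $\alpha|_M$. A root lies in $2P$ only in type $C_n$, so
\begin{equation}\label{noinv}
\fk^M=0.
\end{equation}

Let $\rho$ be the half sum of the positive roots, and let $\langle\,,\rangle_K$ be the usual inner product of characters of $K$. We claim that, for $\delta\in P$ and a finite dimensional $K$-module $V$, the Weyl characters of $G$ satisfy
\begin{equation}\label{stable}
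\langle s_{\delta+2N\rho},V\rangle_K=\dim(V\otimes\delta)^M\qquad\hbox{for all large }N.
\end{equation}
The highest weight matrix coefficient $\sigma(g)=\langle v_\rho^*,\theta(g)^{-1}g\,v_\rho\rangle$ is a $K$-invariant section of the line bundle $\mathcal L_{2\rho}$ on $G/B$. It is nonzero exactly at the Borel subgroups which are opposite to their image under $\theta$. These have finite stabilizer in $K$, and $\dim K=\dim G/B$, so they form a single open orbit $K/M$. Therefore
$$\bigcup_N\sigma^{-N}H^0(G/B,\mathcal L_{\delta+2N\rho})=\mathrm{Ind}_M^K(\delta|_M).$$
The union is increasing and the right side has finite multiplicities. So \eqref{stable} follows from the Borel--Weil theorem and Frobenius reciprocity. Duals can be ignored here, since $G$-modules restrict to self-dual $K$-modules and $M$-modules are self-dual.

By \eqref{HL} and the Weyl character formula,
$$P_{2N\rho}=\sum_{S\subseteq R^+}(-t)^{|S|}\,s_{2N\rho-\sum_{\alpha\in S}\alpha}.$$
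Put $\Lambda_{-t}\fk=\sum_k(-t)^k\Lambda^k\fk$ and $S_t\fk=\sum_kt^kS^k\fk$. By \eqref{stable}, $\langle P_{2N\rho},V\rangle_K=\dim(V\otimes\Lambda_{-t}\fk)^M$ for large $N$, where dimensions are extended $\ZZ[t]$-linearly. Let $r$ be the rank of $K$. By \eqref{average}, \eqref{coeff} and the Weyl integration formula,
$$a_{2N\rho}^\nu(t)=W_{K,\nu}(t)\,(1-t)^r\,\langle P_{2N\rho},\ P^K_\nu\otimes S_t\fk\rangle_K .$$
Since $\Lambda_{-t}\fk\otimes S_t\fk=1$, we obtain the $t$-adic limit
\begin{equation}\label{limit}
\lim_{N\to\infty}a_{2N\rho}^\nu(t)=W_{K,\nu}(t)\,(1-t)^r\,d_\nu(t),\qquad\hbox{where}\quad d_\nu(t)=\dim(P^K_\nu)^M\in\ZZ[t].
\end{equation}

By the theorem of Lusztig and Kato [Lu], [Ka], every Weyl character is a combination of Hall-Littlewood polynomials with coefficients in $\ZZ_{\ge0}[t]$. Write the character of $\fk$ as $\sum_\nu k_\nu(t)P^K_\nu$. Then $k_0(1)=r>0$ and $d_0=1$, while \eqref{noinv} gives $\sum_\nu k_\nu(t)d_\nu(t)=0$. So the lowest term of some $d_\nu$ is negative. By \eqref{limit}, the same is true of $a^\nu_{2N\rho}$ for large $N$.
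\end{proof}

\begin{lemma}\label{levi}
Let $\xi$ be a cocharacter of $K$, with centralizers $K_\xi\subseteq G_\xi$. If $K_\xi\subseteq G_\xi$ is negative then so is $K\subseteq G$.
\end{lemma}
\begin{proof}
Choose positive roots for $G$ and for $K$ so that $\xi$ is dominant, and give $X^\gamma$ the degree $\langle\gamma,\xi\rangle$. Expand the terms of \eqref{HL} in powers of the $X^{-\alpha}$, $\alpha\in R^+$. The top degree is $\langle\lambda,\xi\rangle$. It comes from the cosets represented in the Weyl group of $G_\xi$, and in these terms the factors with $\langle\alpha,\xi\rangle>0$ contribute $1$. So the top degree part of $P_\lambda$ is $P^{G_\xi}_\lambda$.

In the same way the top degree part of $P^K_\nu$ is $P^{K_\xi}_\nu$, and these are linearly independent. Taking top degree parts in \eqref{problem} gives
$$P_\lambda^{G_\xi}\big|_{K_\xi}=\sum_{\langle\nu,\xi\rangle=\langle\lambda,\xi\rangle}a_\lambda^\nu(t)\,P^{K_\xi}_\nu .$$
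Every dominant weight of $G_\xi$ becomes dominant for $G$ after adding a suitable character of $G_\xi$, and this only shifts the indices in the expansion.
\end{proof}

\subsection{The classification}

We use the classification of spherical pairs by Kr\"amer [Kr], Brion [Br] and Mikityuk [Mi], in the following form. Let $G$ be semisimple and simply connected, and let $K$ be spherical. After $K$ is enlarged by a torus which centralizes it, the pair $K\subseteq G$ is a direct product of pairs, each of which is in one of two lists, up to automorphism.

\medskip\noindent\emph{List I.}
\begin{enumerate}
\item[(1)] Levi subgroups, including $K=G$ and the Hermitian symmetric pairs.
\item[(2)] The foldings \eqref{foldings}, and the pairs $L\subset K$ of \eqref{table}.
\item[(3)] The composites
$$\begin{array}{ll}
Sp_{2n}\cdot\CC^\times\subset GL_{2n}\subset SL_{2n+1},\quad&G_2\subset Spin_7\subset Spin_8,\\
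Spin_7\subset Spin_8\subset Spin_9,&Spin_7\cdot\CC^\times\subset Spin_8\cdot\CC^\times\subset Spin_{10},
\end{array}$$
where in the second line the folding $Spin_7\subset Spin_8$ is twisted by triality.
\item[(4)] Pairs obtained from a product of pairs in (1) and (2) by replacing some isomorphic simple factors of the subgroup by their diagonal.
\end{enumerate}
\emph{List II.} The symmetric pairs
$$\begin{array}{ll}
SO_n\subset SL_n\ \ (n\ge3),&(Spin_a\times Spin_b)/\mu_2\subset Spin_{a+b}\ \ (a,b\ge3),\\
Sp_8/\mu_2\subset E_6,&(SL_6\times SL_2)/\mu_2\subset E_6,\\
SL_8/\mu_2\subset E_7,&(Spin_{12}\times SL_2)/\mu_2\subset E_7,\\
Spin_{16}/\mu_2\subset E_8,&(E_7\times SL_2)/\mu_2\subset E_8,\\
(Sp_6\times SL_2)/\mu_2\subset F_4,\qquad&\\
SO_4\subset G_2.&
\end{array}$$
Here $\mu_2$ denotes a central subgroup of order two.

\begin{thm}\label{class}
Let $G$ be semisimple and simply connected, and let $K$ be a connected reductive spherical subgroup. The following are equivalent.
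\begin{enumerate}
\item[(a)] Every $a_\lambda^\nu(t)$ is a sum of terms $t^a(1-t)^b$ with $a,b\in\ZZ_{\ge0}$.
\item[(b)] Every $a_\lambda^\nu(t)$ is nonnegative for $0\le t\le1$.
\item[(c)] The derived group of $K$ is simply connected.
\end{enumerate}
When they hold, the $a_\lambda^\nu(t)$ are obtained by composing the rules of Theorems \ref{rule} and \ref{long}.
\end{thm}
\begin{proof}
Suppose first that all factors are in List I. Then $K$ is reached from $G$ by a chain of inclusions, each of which is either standard, up to conjugacy, or an inclusion $L\subset K$ from \eqref{table} in one direct factor. The removal of the added torus is a standard step. Positivity is preserved by direct products and by composition, so Theorems \ref{rule} and \ref{long} give (a), and hence (b).

In a standard step, the new simple coroots are sums over disjoint sets of old simple coroots. So the new coroot lattice is a direct summand of the old one. In a step from \eqref{table} the coroot lattice does not change, because it is generated by the coroots of the long roots. Thus the coroot lattice of $K$ is a direct summand of the cocharacter lattice of $G$, and (c) holds.

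Now suppose that some factor is in List II. Its subgroup is semisimple and not simply connected, so (c) fails. It remains to show that every pair in List II is negative; then (b) and (a) fail for a weight $\lambda$ supported on that factor.

The pairs in the left column are defined by Chevalley involutions, so Proposition \ref{split} applies. Each pair in the right column reduces to such a pair by Lemma \ref{levi}, as follows. For $Spin_{a+b}$, take $\xi$ generic in a product of copies of $SO_2$ inside $SO_a\times SO_b$, so as to reduce to $a,b\in\{3,4\}$. This gives the Chevalley involution of $A_3$, $B_3$ or $D_4$. In the three exceptional cases, $K$ is the centralizer of $\gamma^\vee(-1)$ for a root $\gamma$. Choose $\xi$ so that $G_\xi$ has type $D_4$ and has $\gamma$ as a root. Then $K_\xi$ has type $A_1^4$, and this is again the Chevalley involution of $D_4$. Central tori and isogenies do not affect these reductions, because the weight in Proposition \ref{split} lies in the root lattice.
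\end{proof}

\begin{remark}\label{limits}
Composing Theorems \ref{rule} and \ref{long} also gives positive rules for many subgroups which are not spherical, for example $Spin_8\subset F_4$, and $SL_2^n\subset Sp_{2n}$ for large $n$. However, (c) does not imply (b) without the spherical hypothesis. Let $K=SL_2\subset SL_4$ act irreducibly on $\CC^4$. Let $\beta$ be its positive root, and let $\chi_j=\sum_{m=0}^jt^{j-m}P^K_{m\beta}$ be its irreducible character of degree $2j+1$. Then $P_{(4)}=s_{(4)}-ts_{(3,1)}+t^2s_{(2,1,1)}-t^3$ restricts to
$$(\chi_6+\chi_4+\chi_3+\chi_2+\chi_0)-t(\chi_5+\chi_4+2\chi_3+\chi_2+2\chi_1)+t^2(\chi_3+\chi_2+\chi_1)-t^3,$$
in which the coefficient of $P^K_\beta$ is $-t(1-t)$. We do not know whether (b) implies (c) for subgroups which are not spherical.
\end{remark}

\end{document}
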